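\documentclass[oneside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main theorem}
\newtheorem{principle}[theorem]{Maximum principle}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{buyalo}[theorem]{Buyalo's lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\MM}{\mathbb M}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Flat}{Flat}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Two-convexity from the Bianchi identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Panov and Petrunin proved that if the sectional curvature of a complete manifold stays on one side of $\kappa$, then its region of constant curvature $\kappa$ is two-convex.
We derive this theorem and its rigidity consequences from one integration by parts.
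The two curvature bounds are handled together, and no comparison theorem is used.
\end{abstract}

\section{Introduction}

Write $\MM^m[\kappa]$ for the complete simply connected $m$-manifold of constant curvature $\kappa$, and $\mathbb S^m$ for $\MM^m[1]$.
Throughout the note, $(M,g)$ is a complete connected $m$-dimensional Riemannian manifold whose sectional curvature is everywhere $\ge\kappa$ or everywhere $\le\kappa$.
The largest open subset of $M$ with constant curvature $\kappa$ is denoted by $\Flat^\kappa M$.

Let $\Delta\subset\MM^3[\kappa]$ be a tetrahedron (for $\kappa>0$ it lies, as usual, in an open hemisphere), and let $\Lambda$ be the union of the three faces at one of its vertices.
A manifold $\Phi$ of constant curvature $\kappa$ is \emph{two-convex} if, for all such $\Delta$ and $\Lambda$, each immersion $\Lambda\looparrowright\Phi$ that is isometric and geodesic on the faces extends to an isometric geodesic immersion $\Delta\looparrowright\Phi$.
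The extension is automatically unique, since its differential at the vertex is prescribed.

We give a short proof of the following result of Panov and Petrunin \cite[1.3]{PP}.

\begin{maintheorem}\label{thm:main}
$\Flat^\kappa M$ is two-convex.
\end{maintheorem}

We also prove the two rigidity theorems that they draw from it \cite[1.4 and 1.6]{PP}.

\begin{theorem}\label{thm:sphere}
Let $\kappa=1$ and $m\ge3$.
If the closed unit hemisphere $\mathbb S^2_+$ has an isometric geodesic immersion into $\Flat^1M$, then $M$ has constant curvature~$1$.
\end{theorem}

A connected manifold $\Omega$ of constant curvature $\kappa$ is \emph{exhaustive} if it has no open isometric immersion into an incomplete connected two-convex manifold.

\begin{theorem}\label{thm:exhaustive}
If an exhaustive manifold of curvature $\kappa$ has an open isometric immersion into $M$, then $M$ has constant curvature $\kappa$.
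\end{theorem}

All three statements come from one local property of the closed set
\[S=M\setminus\Flat^\kappa M.\]

\begin{principle}\label{lem:max}
Let $u$ be a smooth function defined near $z\in S$.
If $\Hess_zu$ is positive definite on a $3$-dimensional subspace, then $u|_S$ does not have a local maximum at $z$.
\end{principle}

The principle is proved in Section~\ref{sec:max}.
After that, Theorems~\ref{thm:main} and~\ref{thm:sphere} each require just one explicit function $u$, and Theorem~\ref{thm:exhaustive} is immediate.

\subsection*{Related results.}

\noindent\textit{Earlier proofs.}
The argument in \cite{PP} starts with a lemma on filling tetrahedra, credited there to Buyalo in the case of nonpositive curvature.
For small tetrahedra this lemma is proved by the equality case of triangle comparison, followed by a separate use of Rauch comparison for each curvature bound.
A large tetrahedron is then filled with an infinite sequence of small ones.
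Theorem~\ref{thm:main} is deduced from the lemma, and Theorem~\ref{thm:sphere} uses in addition the construction of a universal two-convex manifold, the two-hull.
None of these steps is needed here.
Since Buyalo's lemma has independent interest, we show in the Appendix that our computation yields it as well.

Andersson and Howard \cite{AH} had obtained closely related rigidity theorems earlier.
They use comparison for the Riccati equation and an induction that starts from two-dimensional rigidity results.

\medskip
\noindent\textit{Maximum principles.}
Statement~\ref{lem:max} is modeled on the maximum principle for stationary varifolds; see White \cite{W}.
The cutoff argument that ends its proof is standard in that subject.
Ghomi \cite[Lemma 2.3]{G} uses it for nonnegative symmetric tensors with controlled divergence and functions with positive definite Hessian, in order to prove convexity of hypersurfaces.
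The Einstein tensor is divergence free and inherits a sign from the sectional curvature;
Gao, Liu and Zhang \cite{GLZ} use these two facts to exclude a change of sign of pointwise pinched curvature.

The additional point in our proof is to form the Einstein tensor with an auxiliary scalar product adapted to $u$, instead of $g$.
This is why three positive directions of the Hessian suffice in every dimension, and three is the number that two-convexity requires.

\section{The maximum principle}\label{sec:max}

Let $R$ be the curvature tensor of $M$, with the convention that $R(X,Y,X,Y)$ is the sectional curvature for orthonormal $X,Y$.
Let $R_\kappa$ be the parallel tensor on $M$ that corresponds to constant curvature $\kappa$.
Set $Q=\pm(R-R_\kappa)$, with the sign chosen so that
\[Q(X,Y,X,Y)\ge0\quad\text{for all }X,Y.\]
The support of $Q$ is $S$.
Further, $Q$ has the symmetries of a curvature tensor and satisfies the second Bianchi identity.
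Summing the equalities $(\nabla_lQ)_{ijij}+(\nabla_iQ)_{jlij}+(\nabla_jQ)_{liij}=0$ over $i$ and $j$, we get, in an arbitrary basis,
\begin{equation}\label{eq:bianchi}
\sum_{i,j}(\nabla_lQ)_{ijij}-2\sum_{i,k}(\nabla_kQ)_{ikil}=0.
\end{equation}

Take \emph{any} scalar product on a tangent space.
Define a number $s$ and a symmetric form $T$ by the following formulas in an orthonormal basis:
\begin{equation}\label{eq:def}
s=\sum_{i,j}Q_{ijij},\qquad T_{kl}=s\,\delta_{kl}-2\sum_iQ_{ikil}.
\end{equation}
Then $T_{kk}$ is the sum of the nonnegative terms $Q_{ijij}$ with $k\notin\{i,j\}$.
Since a pair $\{i,j\}$ cannot contain all of $1,2,3$, for $m\ge3$ we have
\begin{equation}\label{eq:T}
0\le T_{kk}\le s,\qquad T_{11}+T_{22}+T_{33}\ge s.
\end{equation}
The orthonormal basis is arbitrary, so $T\ge0$, and $0\le Q(X,Y,X,Y)\le s$ for every orthonormal pair $X,Y$.
These values determine $Q$ by polarization.
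Hence $|Q|\le C s$, where $C$ depends only on $m$.

\begin{proof}[Proof of \ref{lem:max}]
Suppose that $u|_S$ has a local maximum at $z$.
Diagonalize $\Hess_zu$ and rescale the basis vectors so that the first three diagonal entries equal $m$ and the others are at least $-1$.
This basis and $\exp_z$ give coordinates $x_1,\dots,x_m$ whose Christoffel symbols vanish at the origin.
Subtracting $|x|^4$ from $u$, we may assume that the maximum is strict.

In the rest of the proof, $s$, $T$, gradient, divergence and volume refer to the \emph{Euclidean} metric of these coordinates.
The partial derivatives of $Q$ differ from its covariant derivatives by $O(|x|\cdot|Q|)$.
So \eqref{eq:bianchi} gives $\sum_k\partial_kT_{kl}=O(|x|\cdot s)$, and by \eqref{eq:T}
\begin{align*}
\Div(T\nabla u)&=\sum_kT_{kk}\cdot\partial_k^2u(0)+O(|x|\cdot s)\\
&\ge ms-(m-3)s+O(|x|\cdot s).
\end{align*}
Thus $\Div(T\nabla u)\ge s$ in a small closed ball $B$ centered at $z$.

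As the maximum is strict, we may assume that $u<c$ on $S\cap\partial B$ for some $c<u(z)$.
Take a smooth nondecreasing function $\phi$ that vanishes exactly on $(-\infty,c]$.
The field $\phi(u)\,T\nabla u$ vanishes on $\partial B$, and therefore
\[
0=\int_B\bigl[\phi'(u)\,T(\nabla u,\nabla u)+\phi(u)\Div(T\nabla u)\bigr]\ge\int_B\phi(u)\,s.
\]
Hence $s$, and with it $Q$, vanishes near $z$.
This contradicts $z\in S$.
\end{proof}

Let us transfer the principle to the model space.
Given $p\in\Flat^\kappa M$, $\tilde p\in\MM^m[\kappa]$ and a linear isometry $I$ from the tangent space at $\tilde p$ to that at $p$, set
\begin{equation}\label{eq:F}
F=\exp_p\circ I\circ\exp_{\tilde p}^{-1},\qquad Z=F^{-1}(S).
\end{equation}
The map $F$ is defined on $\MM^m[\kappa]$, with the antipode of $\tilde p$ removed if $\kappa>0$.
The set $Z$ is closed in this domain.
So the set $U$ of all $x$ such that the segment $[\tilde px]$ misses $Z$ is open.
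Along the image of such a segment, the Jacobi equation is the same as in the model space.
Hence, as in Cartan's classical theorem, \emph{$F$ is a local isometry on $U$}.

\begin{corollary}\label{cor:model}
Suppose that $z\in Z$ and the half-open segment $[\tilde pz)$ misses $Z$.
Let $u$ be a smooth function near $z$ whose Hessian at $z$, taken in $\MM^m[\kappa]$, is positive definite on a $3$-dimensional subspace.
Then $u|_Z$ does not have a local maximum at $z$.
\end{corollary}

\begin{proof}
The tensor $F^*g$ equals the model metric on $U$, and $z$ lies in the closure of $U$.
By continuity, the two tensors and their first derivatives agree at $z$.
So $F$ is a diffeomorphism near $z$, and it preserves Hessians at $z$.
Apply \ref{lem:max} to $u\circ F^{-1}$.
\end{proof}

\section{Two-convexity and exhaustive manifolds}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\colon\Lambda\looparrowright\Flat^\kappa M$ be isometric and geodesic on each face.
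Let $\tilde p$ be the common vertex of these faces and $p=f(\tilde p)$.
Any two edges at $\tilde p$ lie in one face, so $f$ preserves the angles between them; in particular, $m\ge3$.
Regard $\MM^3[\kappa]$ as a subspace of $\MM^m[\kappa]$, and choose $I$ in \eqref{eq:F} to agree with $df$ on the three edges.
Then $F|_\Lambda=f$, so $Z$ misses $\Lambda$.
It suffices to show that $Z$ misses $\Delta$, for then $\Delta\subset U$ and $F|_\Delta$ is the required extension.

Near $\Delta$ there are coordinates $(x,y)\in\RR^3\times\RR^{m-3}$ in which geodesics are straight lines up to parametrization: use the Klein model if $\kappa<0$ and central projection if $\kappa>0$.
(If $m=3$, ignore $y$.)
Set $\sigma=x_1+x_2+x_3$.
After an affine change of coordinates, $\tilde p=0$ and $\Delta=\{x_i\ge0,\ \sigma\le1,\ y=0\}$.
Choose $\eps\in(0,1)$ so small that the compact convex set
\[P=\{x_i\ge0,\ \sigma\le1+\eps,\ |y|\le\eps\}\]
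lies in the chart and its three sides $P\cap\{x_i=0\}$ miss $Z$.
Consider the function
\[v=\tfrac\eps4|x|^2-\sigma-\tfrac2{\eps^2}|y|^2\]
on $P$.
Since $|x|\le\sigma<2$, it has the following properties:
\begin{enumerate}
\item[(a)] $v\ge-1$ on $\Delta$, while $v<-1$ if $\sigma=1+\eps$ or $|y|=\eps$;
\item[(b)] $\partial v/\partial x_i<0$ for each $i$, and $v$ strictly decreases along the rays from $\tilde p$.
\end{enumerate}

Suppose that $Z$ meets $\Delta$, and let $z$ be a maximum point of $v$ on $Z\cap P$.
By (a) and the choice of $\eps$, the point $z$ is interior to $P$.
By (b), the segment $[\tilde pz)$ misses $Z$.

Let $W=\RR^3\times\{0\}$, viewed as a space of tangent vectors at $z$.
If $X\in W$ and $dv(X)=0$, then $\Hess v(X,X)$ is the ordinary second derivative $\tfrac\eps2|X|^2$, because the line in the direction $X$ is a reparametrized geodesic.
So $\Hess v$ is positive definite on $W\cap\ker dv$.
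It follows that for large $\mu$ the form
\begin{equation}\label{eq:exp}
\Hess e^{\mu v}=\mu e^{\mu v}\,(\Hess v+\mu\,dv\otimes dv)
\end{equation}
is positive definite on $W$.
The function $u=e^{\mu v}$ contradicts Corollary~\ref{cor:model}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exhaustive}]
The image of the exhaustive manifold lies in a component of $\Flat^\kappa M$.
This component is two-convex by Theorem~\ref{thm:main}, hence complete.
So it is closed as well as open in $M$, and it equals $M$.
\end{proof}

\section{The hemisphere}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
Write the points of $\mathbb S^m$ as $(h,x,y)\in\RR\times\RR^2\times\RR^{m-2}$, so that $\mathbb S^2_+=\{h\ge0,\ y=0\}$.
Let $\iota\colon\mathbb S^2_+\looparrowright\Flat^1M$ be the given immersion.
In \eqref{eq:F}, take $\tilde p=(1,0,0)$, $p=\iota(\tilde p)$, and let $I$ extend $d_{\tilde p}\iota$.
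Then $F=\iota$ on $\mathbb S^2_+$.
Thus $Z$ misses $\mathbb S^2_+$, and hence it misses the disc $\{h\ge-\eps,\ y=0\}$ for some $\eps\in(0,1)$.

Suppose that $Z\ne\emptyset$.
Choose $z\in Z$ and $c\ge0$ as follows.
\begin{itemize}
\item If the compact set $Z\cap\{h\ge-\eps\}$ is nonempty, let $c$ be the maximum of $(h+\eps)/|y|$ on it, attained at $z$.
\item Otherwise, let $c=0$ and let $z$ be a maximum point of $h$ on $Z$.
\end{itemize}
In both cases the function
\[u=h-c\,|y|\]
is smooth near $z$, the maximum of $u|_Z$ is attained at $z$, and $-1<u(z)\le-\eps$.

On the meridian from $\tilde p$ through $z$ we have $u=\cos t-a\sin t$, where $a\ge0$ and $0\le t\le\pi$.
This function strictly decreases until it reaches $-1$, and does not exceed $-1$ afterwards.
So $u>u(z)$ on $[\tilde pz)$, and this segment misses $Z$.

Take a great $3$-sphere that contains $\mathbb S^2_+$ and $z$.
On it $y$ varies along one line, so near $z$ the restriction of $u$ agrees with a linear function of $(h,x,y)$.
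Its Hessian at $z$ is therefore $-u(z)$ times the metric, which is positive definite.
This contradicts Corollary~\ref{cor:model}.

Thus $Z=\emptyset$; that is, $F$ takes values in $\Flat^1M$.
In particular, each unit speed geodesic from $p$ has a conjugate point at time $\pi$ and does not minimize beyond it.
By the Hopf--Rinow theorem, the image of $F$ is dense in $M$.
Hence $Q\equiv0$.
\end{proof}

\section{Comments}

\noindent\textbf{The number three.}
One cannot replace $3$ by $2$ in \ref{lem:max}.
Indeed, round off the tip of a convex circular cone in $\RR^3$, keeping it convex and rotationally symmetric.
Here $\kappa=0$ and $S$ is a closed cap.
Along $\partial S$, the squared distance to the old tip extends to a smooth function with positive definite Hessian, and its restriction to $S$ has local maxima there.
Products with Euclidean space give examples in all higher dimensions.

\medskip
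\noindent\textbf{Other signatures.}
The proof of \ref{lem:max} uses neither completeness nor positivity of $g$.
So the principle holds in any semi-Riemannian manifold on which $(R-R_\kappa)(X,Y,X,Y)$ keeps one sign.
This is the curvature condition studied in \cite{AH}.

\appendix
\setcounter{section}{1}
\setcounter{theorem}{0}
\section*{Appendix: Buyalo's lemma.}

The following statement \cite[1.1]{PP} was not used above.
It differs from Theorem~\ref{thm:main} in that the faces need not lie in $\Flat^\kappa M$.
The same integration by parts applies, now on $\Delta$ itself, with one error term to absorb.

\begin{buyalo}
Each immersion $f\colon\Lambda\looparrowright M$ that is isometric and geodesic on the faces has a unique extension to an isometric geodesic immersion $\Delta\looparrowright M$.
\end{buyalo}

As in Section~\ref{sec:two}, $f$ determines a linear isometric embedding $I$ of the tangent space of $\Delta$ at $\tilde p$ into that of $M$ at $p=f(\tilde p)$.
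The map $F=\exp_p\circ I\circ\exp_{\tilde p}^{-1}$ extends $f$ to $\Delta$, and it is the only candidate.
By parallel translation along the rays from $\tilde p$ and their images, extend $I$ to a smooth field of isometric embeddings $\mathrm T_x\Delta\to\mathrm T_{F(x)}M$.
It suffices to show that
\[w=|dF-I|+|\nabla I|\]
vanishes, since then $dF$ is isometric and parallel.

Define $s$ and $T$ by \eqref{eq:def}, using the tensor $I^*Q$ and the metric of $\Delta$.
Then $T\ge0$ and $\operatorname{trace}T=s$.
Below, $C$ and $c$ denote positive constants that are uniform on $\Delta$.

\begin{claim}\label{clm}
We have $|\Div T|\le Cw\sqrt s$.
Along each unit speed ray from $\tilde p$,
\[r\,w(r)\le C\int_0^rt\sqrt{s(t)}\,dt.\]
\end{claim}

\begin{proof}
By Taylor's formula, a smooth function $k\ge0$ on a manifold without boundary satisfies $|dk|\le C\sqrt k$ on each compact set (Glaeser's inequality).
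Apply this to $k(X,Y)=Q(X,Y,X,Y)$ on $\mathrm TM\oplus\mathrm TM$.
Let $N$ be any unit vector, and let $X,Y$ be unit vectors in the image of $I$.
The vertical and horizontal derivatives of $k$ show that $Q(X,Y,X,N)$ and $(\nabla_NQ)(X,Y,X,Y)$ are $O(\sqrt s)$.
By polarization and the first Bianchi identity,
\begin{equation}\label{eq:sqrt}
|Q(I\cdot,I\cdot,I\cdot,N)|+|I^*(\nabla_NQ)|\le C\sqrt s.
\end{equation}
For a unit vector $X$ tangent to $\Delta$, the Leibniz rule and \eqref{eq:sqrt} give
\[\nabla_X(I^*Q)=I^*(\nabla_{IX}Q)+O(w\sqrt s).\]
The first term on the right satisfies the second Bianchi identity, so, as in \eqref{eq:bianchi}, it contributes nothing to $\Div T$.
This proves the first inequality.

Let $V$ be the unit radial field; note that $dF(V)=IV$ and $\nabla_VI=0$.
Along a ray, take a normal Jacobi field $J$ with $J(0)=0$ and $|J'(0)|=1$, so $cr\le|J(r)|\le Cr$.
Set $a=dF(J)-IJ$ and $b=\nabla_JI$.
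Then $a$, $a'$ and $b$ vanish at $r=0$.
Write $R(X,Y)$ for the curvature endomorphism.
The Jacobi equation for $dF(J)$, and commuting $\nabla_V$ with $\nabla_J$, give
\begin{align*}
a''&=-R(a,IV)IV-(R-R_\kappa)(IJ,IV)IV,\\
b'&=\bigl[R(IV,a)+(R-R_\kappa)(IV,IJ)\bigr]\circ I.
\end{align*}
By \eqref{eq:sqrt}, $|a''|+|b'|\le C(|a|+r\sqrt s)$.
Gronwall's inequality for $|a|+|a'|+|b|$ now gives $|a|+|b|\le C\int_0^rt\sqrt{s(t)}\,dt$.
Since $J$ is arbitrary, the second inequality follows.
\end{proof}

\begin{proof}[Proof of Buyalo's lemma]
Fix $\delta\in(0,\frac12)$.
In the coordinates of Section~\ref{sec:two}, set
\[v=\delta|x|^2-\sigma,\qquad u=e^{\mu v}-e^{\mu(\delta-1)}.\]
By \eqref{eq:exp} and compactness, we can fix $\mu$ so large that $\Hess u$ is positive definite on $\Delta$.
Further, $du(V)\le-c$, $u\le0$ on the fourth face $\{\sigma=1\}$, and $u>0$ where $\sigma<1-\delta$.
Consider the Carleman-type weight $\psi=\max\{u,0\}\,e^{\lambda u}$ with $\lambda>0$.
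The constants below do not depend on $\lambda$.

On a face of $\Lambda$ the differential $df$ is parallel, so it agrees with $I$.
By the Gauss equation, $M$ has curvature $\kappa$ on the tangent planes to the image of this face.
In other words, $T(\nu,\nu)=0$ for the normal $\nu$ to the face, and $T\ge0$ gives $T\nu=0$.
Thus the $C^1$ field $\psi^2\,T\nabla u$ has no flux through $\partial\Delta$.
Since $\psi^2$ is a nondecreasing function of $u$, the divergence theorem and Claim~\ref{clm} give
\[0\ge\int_\Delta\psi^2\Div(T\nabla u)\ge\int_\Delta\psi^2\,(cs-Cw\sqrt s).\]
By the Cauchy--Schwarz inequality, $\int_\Delta\psi^2s\le C\int_\Delta\psi^2w^2$.

Along a ray, $\psi(r)\le e^{-c\lambda(r-t)}\psi(t)$ for $t\le r$.
So Claim~\ref{clm} implies
\[r\,\psi(r)\,w(r)\le C\int_0^re^{-c\lambda(r-t)}\;t\,\psi(t)\sqrt{s(t)}\,dt.\]
Convolution with $e^{-c\lambda t}$ on the half-line has $L^2$-norm at most $1/(c\lambda)$, and the volume element of $\Delta$ in polar coordinates is comparable to $r^2\,dr\,d\theta$.
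Squaring and integrating over all rays, we get
\[\int_\Delta\psi^2w^2\le\frac C{\lambda^2}\int_\Delta\psi^2s\le\frac{C'}{\lambda^2}\int_\Delta\psi^2w^2.\]
For large $\lambda$, this forces $w=0$ wherever $\sigma<1-\delta$.
Letting $\delta\to0$, we get $w\equiv0$.
\end{proof}

\end{document}
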